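\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{NA}[theorem]{Notation and Assumptions}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\bP{{\mathbf P}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\fr{{\mathfrak r}}
\def\fs{{\mathfrak s}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Aut}{Aut}
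\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Minimal rational tangents of extremal slope]{Fano manifolds whose minimal rational tangents have extremal slope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14M17, 14M22.}

\begin{abstract}
Let $X$ be a Fano manifold of Picard number one whose minimal rational curves through a general point form a connected family $F$ of positive dimension. We bound the twists of $T_F$ that can be nef on a moving curve. We prove that the bound is attained exactly by the rational homogeneous manifolds of long root type and by two horospherical manifolds, of dimensions seven and nine.
\end{abstract}

\maketitle

\section{Introduction}

Since Mori characterized projective space by the ampleness of its tangent bundle \cite{Mori}, a basic problem on Fano manifolds has been to find positivity conditions that force homogeneity. The best known proposal is the following.

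\begin{conj}[Campana--Peternell \cite{CP}]\label{conj:CP}
A complex Fano manifold whose tangent bundle is nef is rational homogeneous.
\end{conj}

For a long time this was known only in special cases, among them dimension at most five (see \cite{Kan, MOSWW}) and coindex three \cite{Wat}. Dimension six is treated in \cite{OAI}, and T.~Jiang and J.~Li have recently posted a proof of the full conjecture \cite{JL}. In Picard number one their hypothesis is that \emph{every} member of an unsplit family of rational curves is free.

A second line of work looks only at a general point. N.~Mok \cite{Mok} and J.~Hong and J.-M.~Hwang \cite{HH} showed that a rational homogeneous manifold associated with a long simple root is determined, among Fano manifolds of Picard number one, by its variety of minimal rational tangents at a general point. To apply this result one must first identify that variety up to projective equivalence.

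In this paper we characterize the same manifolds by a nefness condition at a general point. Nothing is assumed about special points of the manifold, and the variety of minimal rational tangents need not be known.

Let $X$ be a Fano manifold of dimension $n$ and Picard number one, and let $\cK$ be a minimal rational component of anticanonical degree $r$. The members through a general point $x$ form a projective manifold $F=F_x$ of dimension $r-2$. It is polarized by the pullback $L$ of $\cO(1)$ under the tangent map $F\to\bP(T_xX)$. We assume that $F$ is connected and of positive dimension. Let $D^1\subset T_X$ be the distribution spanned by the tangent directions of the members of $\cK$. Put $D^0=0$ and $D^{i+1}=D^i+[D^1,D^i]$ for $i\ge1$. The \emph{weighted dimension} of $X$ is
$$
a:=\sum_{i\ge1} i\cdot\rk(D^i/D^{i-1}).
$$
We have $a\ge n$, with equality if and only if the image of $F$ spans $\bP(T_xX)$.

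We say that $T_F\langle -tL\rangle$ is \emph{nef on a moving curve} if the curves $C\subset F_x$ on which it is nef, for $x$ general, sweep out a Zariski dense subset of the universal family of $\cK$.

\begin{theorem}\label{MT}
In this situation, if $T_F\langle -tL\rangle$ is nef on a moving curve, then
$$
t\le\frac{a}{2a-r}.
$$
If equality holds, then $X$ is isomorphic to one of the following:
\begin{enumerate}
\item a rational homogeneous manifold associated with a long simple root;
\item the $7$-dimensional horospherical manifold of type $(G_2,\omega_2,\omega_1)$;
\item the $9$-dimensional horospherical manifold of type $(B_3,\omega_2,\omega_3)$.
\end{enumerate}
Conversely, each of these manifolds attains equality for a family of lines.
\end{theorem}

The two exceptions belong to Pasquier's list \cite{Pas}. The first of them is the smooth degeneration of $OG(2,7)$ found by Pasquier and Perrin \cite{PP}. Since $a/(2a-r)$ decreases with $a$, we also obtain statements in which $a$ does not appear.

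\begin{corollary}\label{cor}
Let $X$ and $\cK$ be as above.
\begin{enumerate}
\item If $T_F\langle-\frac{n}{2n-r}L\rangle$ is nef on a moving curve, then $X$ is a Hermitian symmetric space. Every irreducible Hermitian symmetric space of compact type other than $\P^1$ has this property.
\item If $T_F\langle-tL\rangle$ is nef on a moving curve for some $t>\frac12$, then $n\le rt/(2t-1)$.
\end{enumerate}
\end{corollary}

The inequality itself is modelled on one of Jiang and Li. For the families of free curves that they study, with $-K_F=IL$ and $p=\dim F$, they prove $(2I-p)a\le I(p+2)$ by measuring brackets along both fibrations of the universal family \cite{JL}. This is the case $t=I/p$, and we use the same idea in Section~\ref{sec:ineq}. The main content of Theorem~\ref{MT} is the classification of the case of equality, which needs neither the freeness of all members nor a polystability hypothesis on $T_F$. No result of \cite{JL} is used in the proof.

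Theorem~\ref{MT} does not give a second proof of Conjecture~\ref{conj:CP}, since the inequality is strict for the homogeneous manifolds that do not come from a long root. It also leaves open the analogue of the conjecture in positive characteristic \cite{KW}.

The contents of the sections are as follows. In Section~\ref{sec:pre} we attach a bigraded nilpotent Lie algebra to the universal family, and in Section~\ref{sec:ineq} we prove the inequality. In Section~\ref{sec:eq} we show that, in the case of equality, every infinitesimal symmetry of this Lie algebra is realized by a vector field on $X$. The obstructions are maps between bundles that are semistable on two families of curves, and they vanish for reasons of slope. Killing obstructions by restriction to rational curves goes back to Hwang and Mok \cite{HM}, and weighted jets are taken from Tanaka and Morimoto \cite{Tan, Mor}. In Section~\ref{sec:rad} we use the smoothness of $F$ and $X$ to determine the possible unipotent radicals of $\Aut(X)$. Section~\ref{sec:ex} checks the examples and completes the proof.

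\subsection{Notation and Conventions}
The ground field is $\C$.
\begin{itemize}
\item $\bP(V)$ is the space of lines in a vector space $V$.
\item For a vector bundle $E$ and a real number $t$, the twist $E\langle-tL\rangle$ is nef on a curve $C$ if every quotient bundle of the pullback of $E$ to the normalization of $C$ has slope at least $t\,L\cdot C$.
\item On a smooth projective curve, minimal slopes add under tensor products. A map between semistable bundles of equal slope has constant rank, and its kernel, image and cokernel are semistable of that slope.
\item A \emph{minimal rational component} is a dominating component of ${\rm RatCurves}^n(X)$ whose members through a general point form a projective scheme; see \cite{Kol}.
\item Simple roots and fundamental weights are numbered as in Bourbaki. Long roots have square length $2$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

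\begin{NA}\label{NA}
Let $X$ and $\cK$ be as in the introduction, and put $p=r-2>0$. Let $M\subset\cK$ be the open set of free curves, with universal family
$$
M\xleftarrow{\ \pi\ }U\xrightarrow{\ e\ }X.
$$
Both maps are smooth, and we write $T_\pi,T_e\subset T_U$ for their relative tangent bundles. For general $x$ we have $F_x=e^{-1}(x)$. By \cite[Theorems~3.3 and 3.4]{Keb}, the members through $x$ are immersed at $x$, and the tangent map $\tau:F_x\to\bP(T_xX)$ is a finite morphism. Thus $L=T_\pi^{\ast}|_{F_x}$ is ample.
\end{NA}

At the generic point of $U$, let $\cE^i\subset T_U$ be the span of the iterated brackets of sections of $T_\pi$ and $T_e$ with at most $i$ entries from $T_\pi$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item On a fiber $\ell$ of $\pi$ we have $T_\pi|_\ell\cong\cO(2)$, $T_e|_\ell\cong\cO(-1)^{\oplus p}$ and $\deg T_U|_\ell=2$.
\item The bracket $T_\pi\otimes T_e\to T_U/(T_\pi+T_e)$ is generically injective.
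\item $\cE^i=de^{-1}(D^i)$, and $D^i=T_X$ generically for $i\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $T_U|_\ell\cong\cO(2)\oplus\cO^{\oplus\dim M}$. The tangent space of $M$ at $[\ell]$ is $H^0(e^\ast T_X|_\ell)/H^0(T_\ell)$, so $H^0(T_U|_\ell)\to H^0(e^\ast T_X|_\ell)$ is bijective. Hence $T_e|_\ell$ has no cohomology.

(2) Under $T_U/T_e=e^\ast T_X$ this bracket is the differential of the finite map $\tau$.

(3) The distribution $\cE^i$ contains $T_e$ and is stable under brackets with $T_e$. Since $F$ is connected, it is the inverse image of a distribution on $X$. Now $\cE^1$ is the smallest such inverse image containing $T_\pi$, and $\cE^{i+1}=\cE^i+[\cE^1,\cE^i]$ for $i\ge1$ by the Jacobi identity. This gives the first claim.

Let $D\subset T_X$ be the saturation of $D^i$ for $i\gg0$. Along a general $\ell$, the sheaf $de^{-1}(D)$ is an involutive subbundle containing $T_\pi$. Its quotient therefore carries a connection along $\ell$ and has degree zero. As ${\rm Pic}(X)\cong\mathbb Z$, the determinant of $T_X/D$ is trivial. A Fano manifold has no holomorphic forms of positive degree, so $D=T_X$.
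\end{proof}

Choose $j_0\ge1$ such that each $\cE^i$ is already spanned by those of its defining brackets that have at most $j_0$ entries from $T_e$. Fix $N>2j_0$. Give sections of $T_e$ weight $1$ and sections of $T_\pi$ weight $N$. Let $T^k\subset T_U$ be the coherent subsheaf generated by the iterated brackets of weight at most $k$. Then $[T^k,T^l]\subset T^{k+l}$, and the brackets of weight $k$ are $\cO_U$-multilinear modulo $T^{k-1}$.

Let $U^\circ$ be the dense open set on which all $T^k$ are subbundles. There $T^{Ni+j}=\cE^i$ for $j_0\le j<N$, so the filtration can jump only at $k=Ni+j$ with $0\le j\le j_0$. Put
$$
\fm_{ij}=T^{Ni+j}/T^{Ni+j-1},\qquad m_{ij}=\rk\fm_{ij}\qquad(0\le j\le j_0).
$$
A bracket of weight $Ni+j$ with fewer than $i$ entries from $T_\pi$ lies in $\cE^{i-1}$. Hence $\fm_{ij}$ is a quotient of a sum of copies of $T_\pi^{\otimes i}\otimes T_e^{\otimes j}$. Since $N>2j_0$, the sum $\fm=\bigoplus\fm_{ij}$ is a bundle of bigraded Lie algebras on $U^\circ$, generated by $\fm_{10}=T_\pi$ and $\fm_{01}=T_e$. By Lemma~\ref{lem:basic} and the involutivity of $T_e$,
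\begin{equation}\label{eq:symbol}
\fm_{11}=\fm_{10}\otimes\fm_{01},\qquad \fm_{0j}=0\quad(j\ge2),\qquad \sum i\,m_{ij}=a .
\end{equation}

For $u\in U^\circ$, let $\fp_u$ be the Lie algebra of polynomial vector fields on the unipotent group $\exp\fm_u$ that preserve the two left invariant distributions defined by $\fm_{10}$ and $\fm_{01}$. It contains $\fm_u$ as the right invariant fields. The bigrading of $\fm_u$ induces a bigrading of $\fp_u$ extending it.

\begin{lemma}\label{lem:model}
We have $\fp_u=\fm_u\oplus\bigoplus_{i,j\le0}\fp_{ij}$, and the second summand consists of the fields vanishing at the origin. The subalgebra $\fp_{00}$ is the algebra of all bigraded derivations of $\fm_u$. Moreover $\dim\fp_u<\infty$.
\end{lemma}

\begin{proof}
Let $v\ne0$ be bihomogeneous and vanish at the origin. Some iterated bracket of $v$ with elements of $\fm_{10}$ and $\fm_{01}$ is nonzero at the origin. Take a shortest one, $[\xi,w]$. Then $w$ vanishes at the origin, and its linear part preserves $\fm_{10}$ and $\fm_{01}$. So $w$ has bidegree $(0,0)$, and $v$ has bidegree $(i,j)$ with $i,j\le0$. This proves the decomposition.

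A field that vanishes at the origin and commutes with $\fm_u$ is zero, and every bigraded derivation defines a field in $\fp_{00}$. This gives the description of $\fp_{00}$. It also embeds $\fp_u$ in the Tanaka prolongation of $(\fm_u,\fp_{00})$ for the total grading.

Let $\mathfrak h\subset\mathfrak{gl}(\fm_{10}\oplus\fm_{01})$ consist of the elements of $\fp_{00}$ that kill everything of total degree at least two. By Tanaka's criterion \cite[Theorem~11.1 and its corollaries]{Tan}, the prolongation is finite dimensional if the linear Lie algebra $\mathfrak h$ is of finite type. By \eqref{eq:symbol}, an element of $\mathfrak h$ acts by a scalar $c$ on $\fm_{10}$ and by $-c$ on $\fm_{01}$. As $p>0$, the first prolongation of $\mathfrak h$ is zero.
\end{proof}

\section{The inequality}\label{sec:ineq}

Assume that $T_F\langle-tL\rangle$ is nef on a moving curve. We consider \emph{test curves} of two kinds, both required to meet $U^\circ$: the fibers $\ell$ of $\pi$, and the curves $C\subset F_x$, with $x$ general, on which $T_F\langle-tL\rangle$ is nef. Each kind sweeps out a dense subset of $U$. Degrees on $C$ are computed on the normalization and divided by $L\cdot C$.

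\begin{proposition}\label{prop:ineq}
We have $t\le a/(2a-r)$. If equality holds, then every test curve lies in $U^\circ$, and $\fm_{ij}$ is semistable of slope $2i-j$ on $\ell$ and of slope $tj-i$ on $C$.
\end{proposition}

\begin{proof}
Note that $2a-r\ge 2(p+1)-r>0$, so we may assume $t>0$. On a test curve, let $\bar T^k$ be the image of $T^k$ in the pullback of $T_U$. For $k=Ni+j$ with $0\le j\le j_0$, the sheaf $\bar T^k/\bar T^{k-1}$ modulo torsion has rank $m_{ij}$ and is a quotient of a sum of copies of $T_\pi^{\otimes i}\otimes T_e^{\otimes j}$. Its minimal slope is therefore at least $2i-j$ on $\ell$ and at least $tj-i$ on $C$. The remaining graded pieces are torsion, and so is the quotient of $T_U$ by the last $\bar T^k$.

Put $a'=\sum j\,m_{ij}$. Since $\deg T_U|_\ell=2$ and $T_U/T_e$ is trivial on $C$, we get
\begin{align}
2&\ge\sum m_{ij}(2i-j)=2a-a',\label{eq:l}\\
0&\ge\sum_{i>0}m_{ij}(tj-i)=t(a'-p)-a.\label{eq:C}
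\end{align}
Hence $a\ge t(2a-2-p)=t(2a-r)$.

If equality holds, then it holds in \eqref{eq:l} and \eqref{eq:C}. So on every test curve all the torsion above vanishes. This means that each $T^k$ spans a subspace of the generic dimension at every point of the curve, and so the curve lies in $U^\circ$. Also each $\fm_{ij}$ occurring in the sums has slope equal to the lower bound for its minimal slope, and is semistable. The remaining bundle $\fm_{01}|_C$ is covered by $\fm_{11}=T_\pi\otimes\fm_{01}$.
\end{proof}

\section{The case of equality}\label{sec:eq}

In this section and the next we assume $t=a/(2a-r)$. In particular $t>\frac12$.

\subsection{Pure bundles}

\begin{definition}
A nonempty Zariski open subset of $U^\circ$ is \emph{saturated} if it contains every test curve that it meets. A vector bundle on a saturated set is \emph{pure of bidegree $(i,j)$} if it is semistable of slope $2i-j$, respectively $tj-i$, on all test curves of the first, respectively second, kind in that set. Its \emph{weight} is then $Ni+j$.
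\end{definition}

Finite intersections of saturated sets are saturated. By Proposition~\ref{prop:ineq}, the set $U^\circ$ is saturated and $\fm_{ij}$ is pure of bidegree $(i,j)$. Duals, tensor products and direct summands of pure bundles are pure.

\begin{lemma}\label{lem:pure}
Let $\varphi:E\to E'$ be a morphism between pure bundles of bidegrees $(i,j)$ and $(i',j')$.
\begin{enumerate}
\item If the bidegrees agree, then the locus where $\varphi$ has maximal rank is saturated. On this locus the kernel, image and cokernel of $\varphi$ are pure of bidegree $(i,j)$.
\item If $\varphi\ne0$, then $i'\ge i$ and $j'\ge j$. In particular, a nonzero morphism cannot lower the weight.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the rank of $\varphi$ is constant along each test curve, and the claim follows. In (2) the map $\varphi$ is nonzero on some test curve of each kind. Hence $2(i'-i)\ge j'-j$ and $t(j'-j)\ge i'-i$. These give $(2t-1)(j'-j)\ge0$, so $j'\ge j$, and then $i'\ge i$.
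\end{proof}

\subsection{Construction of vector fields}

A \emph{symmetry} is a local holomorphic vector field $v$ on $U$ with $[v,T_\pi]\subset T_\pi$ and $[v,T_e]\subset T_e$. We first write this condition as a filtered linear system.

Let $\cD$ be the sheaf of differential operators on $U^\circ$, filtered so that sections of $T^k$ have weight at most $k$. By the Poincar\'e--Birkhoff--Witt theorem, $\gr\cD$ is the bundle of enveloping algebras $\mathsf U(\fm)\cong{\rm Sym}\,\fm$. Give $\Omega_U$ the dual filtration, whose $k$-th step is $(T^{-k-1})^\perp$. Consider the left $\cD$-modules
$$
\cA=\cD\otimes\bigl((T_\pi\otimes T_\pi^\perp)\oplus(T_e\otimes T_e^\perp)\bigr),\qquad \cB=\cD\otimes\Omega_U .
$$
We give them the product filtrations, with $T_\pi$ in weight $N$ and $T_e$ in weight $1$. The steps $\cA_k$ and $\cB_k$ are vector bundles, and they vanish for $k\ll0$.

Sections of $\cB$ are differential operators from $T_U$ to $\cO_U$. Let $\Phi:\cA\to\cB$ be the $\cD$-linear map sending $\xi\otimes\eta$ to the operator
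$$
v\longmapsto\eta([\xi,v])=\xi(\eta(v))-(\mathcal L_\xi\eta)(v).
$$
This is well defined because $\eta(\xi)=0$. The solutions of $\cN:=\coker\Phi$ are the symmetries.

Since $[T^k,T^l]\subset T^{k+l}$, the map $\Phi$ is filtered. The map $\gr\Phi$ is $\mathsf U(\fm)$-linear and sends $\xi\otimes\eta$ to
$$
\xi\otimes\eta-1\otimes{\rm ad}^\ast_\xi\eta\ \in\ \mathsf U(\fm)\otimes\fm^\ast .
$$
So $\gr_k\cA$ and $\gr_k\cB$ are direct sums of pure bundles of weight $k$, and $\gr\Phi$ preserves bidegrees. At a point $u$, the graded dual of $\mathsf U(\fm_u)$ is the ring of polynomial functions on $\exp\fm_u$, and the graded dual of $\coker(\gr\Phi)$ is $\fp_u$.

\begin{proposition}\label{prop:strict}
On some saturated set $U^1$, the module $\cN$ is a vector bundle filtered by subbundles, with $\gr\cN=\coker(\gr\Phi)$. The bihomogeneous parts of $\gr\cN$ are pure.
\end{proposition}

\begin{proof}
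Put $\cN_k=\cB_k/\Phi(\cA_k)$. The snake lemma gives an exact sequence
$$
\ker(\gr_k\Phi)\xrightarrow{\ \partial\ }\cN_{k-1}\to\cN_k\to\coker(\gr_k\Phi)\to0 .
$$
We claim that $\partial=0$ on the saturated set where all $\gr_l\Phi$ with $l\le k$ have maximal rank. By induction on $k$, the sheaf $\cN_{k-1}$ is there an iterated extension of the bundles $\coker(\gr_l\Phi)$ with $l<k$. By Lemma~\ref{lem:pure}~(1), these are sums of pure bundles of weight less than $k$, while the source of $\partial$ is a sum of pure bundles of weight $k$. So $\partial=0$ by Lemma~\ref{lem:pure}~(2).

By Lemma~\ref{lem:model} there is $k_0>0$ such that $\coker(\gr_k\Phi)$ has generic rank zero for $k\ge k_0$. Let $U^1$ be the set where all $\gr_k\Phi$ with $k\le k_0+N$ have maximal rank. The module $\coker(\gr\Phi)$ is generated in negative weights, and $\fm$ is generated in weights $1$ and $N$. Hence $\coker(\gr_k\Phi)=0$ on $U^1$ for every $k\ge k_0$.

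For such $k$, the map $\cN_{k_0}\to\cN_k$ is therefore surjective on $U^1$, and it is generically injective by the claim. Its source is locally free, so it is an isomorphism. Thus $\cN=\cN_{k_0}$ on $U^1$.
\end{proof}

Let $G=\Aut^0(X)$ and $\fg=H^0(X,T_X)$. The linear algebraic group $G$ acts on $U$. Fix a general point $u\in U^1$, and put $x=e(u)$ and $X^\circ=G\cdot x$.

\begin{proposition}\label{prop:group}
\begin{enumerate}
\item $U^1$ lies in one orbit of $G$, and $X\setminus X^\circ$ has codimension at least two.
\item The stabilizer $G_u$ contains a two-dimensional torus $T_0$ whose weight decomposition $\fg=\bigoplus\fg_{ij}$ makes $\fg$ isomorphic to $\fp_u$ as a bigraded Lie algebra. We have $\fg_u=\bigoplus_{i,j\le0}\fg_{ij}$ and $\fg_x=\bigoplus_{i\le0}\fg_{ij}$. The spaces $\fg_{10}$ and $\fg_{01}$ evaluate at $u$ onto $T_\pi$ and $T_e$.
\item The bigraded Lie algebra $\fm_u$ determines $X$ up to isomorphism.
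\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:strict}, the symmetries form a local system on $U^1$ whose stalk at $w$ is dual to the fiber of $\cN$. A symmetry preserves $T_e$, so it projects to a local vector field on $X$. By Lemma~\ref{lem:basic}~(2) it is determined by its projection. We thus obtain a space $\cS^w$ of germs of vector fields at $e(w)$, which is locally constant in $w$.

Over a general point of $X$ the fiber of $U^1$ is connected, so there $\cS^w$ depends only on $e(w)$. Since $e$ is open, the identity theorem gives the same conclusion at every point of $U^1$. Hence the $\cS^w$ form a local system of vector fields on $e(U^1)$.

This open set contains a complete curve and $X$ has Picard number one, so its complement has codimension at least two. Since $X$ is simply connected, so is $e(U^1)$. By Hartogs' theorem every germ in $\cS^w$ extends to $X$. Conversely, $\fg$ acts on $U$ by symmetries. Therefore $\fg\otimes\cO_{U^1}=\cN^\ast$.

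At $w\in U^1$, the filtration of $\cD$ induces a multiplicative filtration of the local ring. Its graded ring is the ring of polynomial functions on $\exp\fm_w$. The filtration of $\fg$ dual to that of $\cN$ records how far a vector field lowers the order of functions, and the leading term of the field is the induced derivation of the graded ring. Taking leading terms respects brackets. So Proposition~\ref{prop:strict} gives $\gr\fg=\fp_w$ as Lie algebras. In particular $\fg\to T_wU$ is surjective, which proves (1).

The group $G_u$ acts on $\gr\fg=\fp_u$ with unipotent kernel. The Lie algebra of its image contains ${\rm ad}\,\fp_{00}$, so the image contains the torus that defines the bigrading. Lift this torus to $T_0\subset G_u$. Its weight spaces split the filtration of $\fg$, so $\fg\cong\gr\fg$. The other assertions of (2) follow from Lemma~\ref{lem:model}, since $T_0$ preserves $T_\pi$ and $T_e$.

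Finally, $X^\circ$ is a simply connected homogeneous space. As a complex manifold it is therefore determined by $(\fg,\fg_x)$, hence by $\fm_u$. By (1), its anticanonical ring is that of $X$. This proves (3).
\end{proof}

From now on we identify $\fm_u$ with the positive part of $\fg$. Let $R$ be the unipotent radical of $G$ and $\fr$ its Lie algebra. For a subquotient $W$ of the $G$-module $\fg$, put
$$
\tr W=\sum\dim W_{ij}\cdot(i,j)\in\mathbb Z^2 .
$$

\begin{lemma}\label{lem:trace}
Every irreducible subquotient $W$ of the $G$-module $\fr$ has $\tr W=0$.
\end{lemma}

\begin{proof}
The linear forms $s_1(i,j)=2i-j$ and $s_2(i,j)=tj-i$ are independent. For an ideal $\fa\subset\fg$, the trivial bundle $\fa\otimes\cO_{U^1}$ is filtered by homogeneous bundles. The associated graded bundle is a sum of subbundles $\fa_{ij}$ of the pure bundles $\fp_{ij}$. Taking degrees on test curves gives
$$
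s_1(\tr\fa)\ge0,\qquad s_2(\tr\fa)\ge0,
$$
and shows that $\tr\fa=0$ if and only if each $\fa_{ij}$ is pure of bidegree $(i,j)$.

In particular $\tr\fg=0$. As $\fg/\fr$ is reductive, also $\tr\fr=0$. Let $\fr^k$ be the lower central series of $\fr$. By induction, the bigraded parts of $\fr^k$ are images of pure bundles under the bracket, so they are pure and $\tr\fr^k=0$.

The $G$-module $\fr^k/\fr^{k+1}$ is semisimple. The preimage of each irreducible summand is an ideal, so $s_1$ and $s_2$ are nonnegative on the trace of that summand. These traces add up to zero, so all of them vanish.
\end{proof}

\begin{proposition}\label{prop:levi}
A Levi subgroup of $G$ has a simple factor $S$, with a long simple root $\alpha$ and corresponding fundamental weight $\omega$, such that $\fg_{10}$ is the root space $\C e_\alpha\subset\fs$. A weight vector of $S$ in $\fg$ of weight $\nu$ has the bidegree $(i,j)$ given by
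\begin{equation}\label{eq:bideg}
i=(\nu,\omega),\qquad 2i-j=(\nu,\alpha).
\end{equation}
If $S$ acts trivially on $\fr$, then $X$ is the rational homogeneous manifold $S/P$ associated with $\alpha$.
\end{proposition}

\begin{proof}
The fiber $\ell$ of $\pi$ through $u$ lies in the open orbit. If $\fg_{10}\subset\fr$, then $\ell$ would lie in an orbit of $R$, which is affine. So $\fg_{10}\not\subset\fr$.

Choose a Levi subgroup and a maximal torus containing $T_0$, and choose positive roots compatible with the bigrading. The algebra $\fm_u$ is generated in bidegrees $(1,0)$ and $(0,1)$. Hence exactly one simple root $\alpha$ has bidegree $(1,0)$, and the others have bidegree $(0,1)$ or $(0,0)$. Let $S$ be the simple factor containing $\alpha$.

The curve $\ell$ is the orbit of $u$ under $SL_2(\alpha)$. So $T_e|_\ell=\bigoplus\cO(\langle\nu,\alpha^\vee\rangle)$, where $\nu$ runs over the weights of $\fg_{01}$. By Lemma~\ref{lem:basic}, a simple root $\gamma$ of bidegree $(0,1)$ has $\langle\gamma,\alpha^\vee\rangle=-1$. A simple root of bidegree $(0,0)$ is orthogonal to $\alpha$, because $\dim\fg_{10}=1$.

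Suppose that $\alpha$ is short. Then all its neighbors are short. One of them lies in a component of the Dynkin diagram with $\alpha$ removed that contains a long root. It has coefficient at least $2$ in the highest root of that component. This contradicts $\fg_{0j}=0$ for $j\ge2$, so $\alpha$ is long.

We have now verified \eqref{eq:bideg} for the simple roots, hence on the Levi subalgebra. So in each equation of \eqref{eq:bideg} the two sides differ by the eigenvalue of a central element of the Levi subalgebra. Such an element acts by a scalar on each irreducible constituent of $\fr$. By Lemma~\ref{lem:trace} this scalar is zero.

If $S$ acts trivially on $\fr$, then $\fm_u\subset\fs$. The projective orbit $S\cdot x=S/P$ is then open in $X$.
\end{proof}

\section{The cases where $S$ acts nontrivially on $\fr$}\label{sec:rad}

We keep the notation of Proposition~\ref{prop:levi} and assume that $S$ acts nontrivially on $\fr$. The center of $\fr$ is a nonzero ideal, so it is not contained in $\fg_u$. By \eqref{eq:bideg}, $S$ acts nontrivially on it. Since $\fr_{10}=0$ and all long roots are conjugate to $\alpha$,
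\begin{equation}\label{eq:nolong}
\text{no long root of $S$ is a weight of $\fr$.}
\end{equation}

Put $F=F_x$ and $V=\bigoplus_j\fg_{1j}\subset T_xX$, and let $V_\fr=V\cap\fr$. Let $S_0\subset S$ be the Levi subgroup obtained by removing $\alpha$. The orbit of $u$ under the vector group $\exp\fg_{01}$ is open in $F$. On this orbit the tangent map is the embedding
\begin{equation}\label{eq:cell}
\tau(\exp(z)u)=\bigl[\,e_\alpha+[z,e_\alpha]+\tfrac12[z,[z,e_\alpha]]+\cdots\bigr]\in\bP(V).
\end{equation}

\subsection{Consequences of the smoothness of $F$}

Let $W'$ be a nontrivial irreducible $S$-submodule of the center of $\fr$. Its highest weight has $i>0$ and its lowest weight has $i<0$. Descending from one to the other by simple roots, we meet a weight with $i+j=1$. As $\fr_{10}=0$, we conclude that $W'_{01}\ne0$.

Choose a weight vector $z_0\in W'_{01}$ of minimal height and put $y_0=[z_0,e_\alpha]\ne0$. Then $y_0$ is a lowest weight vector for $S_0$. Indeed, it is killed by the negative simple root vectors of bidegree $(0,0)$ by minimality, and by those of bidegree $(0,-1)$ because $\fr_{10}=0$. Its weight $b_0$ has bidegree $(1,1)$, so by \eqref{eq:bideg}
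\begin{equation}\label{eq:b}
b_0=\omega-\sum_{\delta\ne\alpha}n_\delta\omega_\delta,\qquad n_\delta\ge0,\qquad
\sum_{\delta\ne\alpha}n_\delta(\omega_\delta,\omega)=(\omega,\omega)-1 .
\end{equation}
Let $\Lambda\subset F$ be the closure of $\exp(\C z_0)u$. By \eqref{eq:cell}, $\tau$ maps $\Lambda$ isomorphically onto the line through $[e_\alpha]$ and $[y_0]$. Let $u_0\in\Lambda$ be the point over $[y_0]$.

\begin{lemma}\label{lem:types}
Either $S$ is of type $G_2$, or $S$ is of type $B_m$ with $m\ge3$ odd and $\alpha=\alpha_{m-1}$.
\end{lemma}

\begin{proof}
For $w\in F$, let $\hat T_w\subset V$ be the affine tangent space given by the image of $d\tau_w$. We have $\hat T_u=\fg_{10}+\fg_{11}$, and the subspace $V'=\fg_{10}+\fg_{11}+V_\fr$ is stable under $\exp(\C z_0)$. As $F$ is smooth, the condition $\hat T_w\subset V'$ is closed in $w$. Hence $\hat T_{u_0}\subset V'$.

Let $S_1\subset S_0$ be generated by the groups $SL_2(\delta)$ with $\delta\ne\alpha$ and $n_\delta=0$. It fixes $y_0$, and so it fixes $u_0$, because $\tau$ is finite. Thus $\hat T_{u_0}$ is $S_1$-stable. It contains $e_\alpha$, because $u_0\in\Lambda$.

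Let $A$ be the connected component containing $\alpha$ of the subdiagram $\{\alpha\}\cup\{\delta\mid n_\delta=0\}$. The $S_1$-module generated by $e_\alpha$ contains the root spaces of all roots with $i=1$ supported on $A$. Since it lies in $V'$, none of these roots has $j\ge2$.

If $\alpha$ had two neighbors in $A$, then their sum with $\alpha$ would be such a root. If $\alpha$ were an end of $A$ and $A$ had a branch point or a multiple edge, then $A$ would contain a diagram of type $B$, $D$ or $G_2$ starting at $\alpha$. That diagram also has a root of bidegree $(1,2)$. So $A$ is a chain of long roots with $\alpha$ at one end.

Let $\omega'$ be the fundamental weight of the other end, with $\omega'=\omega$ if $A=\{\alpha\}$. The sum of the roots of $A$ is
$$
\theta_A=\omega+\omega'-\sum_{\delta\notin A}\lambda_\delta\omega_\delta ,
$$
where $\lambda_\delta=2/(\delta,\delta)$ if $\delta$ is adjacent to $A$, and $\lambda_\delta=0$ otherwise. Both $\theta_A$ and $b_0$ have $i=1$. So
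$$
\theta_A-b_0=\omega'+\sum_{\delta\notin A}(n_\delta-\lambda_\delta)\omega_\delta
$$
is orthogonal to $\omega$. All products of fundamental weights are positive. Therefore some $\delta$ adjacent to $A$ satisfies $1\le n_\delta<\lambda_\delta$. This root is short, so $S$ is not simply laced, and $n_\delta=1$ unless $S$ is of type $G_2$.

We now use the last equation of \eqref{eq:b}.
\begin{itemize}
\item In type $C_m$ with $m\ge2$ we have $\alpha=\alpha_m$ and $\delta=\alpha_{m-1}$. The equation gives $(m-1)/2\le m/2-1$, which is false.
\item In type $F_4$ we have $\delta=\alpha_3$. The equation reads $3n_2+2+n_4=1$ for $\alpha=\alpha_1$, and $3n_1+4+2n_4=5$ for $\alpha=\alpha_2$. Neither has a solution.
\item In type $B_m$ with $m\ge3$ we have $\alpha=\alpha_q$ with $q<m$, and $\delta=\alpha_m$. The equation reads
$$
\sum_{l<m,\ l\ne q}n_l\min(l,q)+\frac q2=q-1 .
$$
So $q$ is even and $n_{q-1}=0$, that is, $\alpha_{q-1}\in A$. The chain $A$ also contains $\alpha_{m-1}$ and has $\alpha_q$ as an end. Hence $q=m-1$.\qedhere
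\end{itemize}
\end{proof}

From now on $\gamma$ denotes the short simple root. We write $W$ for the $7$-dimensional module in type $G_2$ and for the spin module in type $B_m$. A subscript $+$ denotes the part of positive bidegree.

\begin{lemma}\label{lem:abelian}
Every nontrivial irreducible $S$-submodule of $\fr$ is isomorphic to $W$, and $[\fr_+,\fr_+]=0$. Thus, for some vector space $K\ne0$,
$$
\fm_u=\fs_+\ltimes(W_+\otimes K).
$$
\end{lemma}

\begin{proof}
\emph{Type $B_m$.} By \eqref{eq:nolong}, a nontrivial irreducible constituent with integral weights must be the vector representation. A constituent with half-integral weights other than $W$ has all the weights of $V(\omega_1+\omega_m)$. Among these is a weight $(\nu_1,\dots,\nu_{m-2},-\frac12,\frac32)$ with $\nu_l=\pm\frac12$ and $\sum\nu_l=\frac12$. It has bidegree $(0,2)$, which is impossible.

Suppose that the vector representation occurs. Then the weight space $\fg_\gamma\subset\fg_{01}$ has dimension at least two. Let $F'$ be the component through $u$ of the fixed locus of the subtorus $(\ker\gamma)^0$ of $S$. It is smooth, and it is the closure of $\exp(\fg_\gamma)u$.

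The root $\alpha+2\gamma$ is long, and $\alpha+3\gamma$ is not a weight of $\fg$. So for $z\in\fg_\gamma$ the series \eqref{eq:cell} stops at the quadratic term. By \eqref{eq:nolong}, this term depends only on the component of $z$ in $\fs$. Hence $\tau(F')$ is a quadric of rank three and dimension at least two, which is normal and singular. But $F'\to\tau(F')$ is finite and birational, a contradiction.

So all weights of $\fr_+$ are half-integral. A bracket of two weight vectors of $\fr_+$ has a nonzero integral weight and lies in $\fr$, so it vanishes.

\emph{Type $G_2$.} The first claim follows from \eqref{eq:nolong}. The weights of $W_+$ are $\gamma$, $\alpha+\gamma$ and $\alpha+2\gamma$, so we only have to show that $[\fr_{01},\fr_{11}]=0$.

Let $k=\dim\fr_{01}$. The curve $\Lambda$ is free in $F$, since it meets the open orbit. The fields in $\fr_{01}$ kill $y_0$, so they vanish at $u_0$, and they span a $k$-dimensional space at $u$. Hence $T_F|_\Lambda$ has at least $k$ positive summands, and so it has degree at least $k+1$. The deformations of $\Lambda$ through $u$ therefore form a family of dimension at least $k-1$.

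These curves are mapped to lines by $\tau$. By \eqref{eq:cell}, each is determined by a point $[z]\in\bP(\fg_{01})$ with $[z,[z,e_\alpha]]=0$. Since $[e_\gamma,[e_\gamma,e_\alpha]]\ne0$, such a point lies in $\bP(\fr_{01})\cong\P^{k-1}$. So the symmetric map $(z,z')\mapsto[z,[z',e_\alpha]]$ vanishes on $\fr_{01}$. As $\fr_{11}=[\fr_{01},e_\alpha]$, the claim follows.
\end{proof}

\subsection{Consequences of the smoothness of $X$}

\begin{proposition}\label{prop:two}
We have $\dim K=1$, and $S$ is of type $G_2$ or $B_3$.
\end{proposition}

\begin{proof}
Assume the contrary. We shall find a smooth toric threefold in $X$ and show that it cannot exist.

As $X^\circ$ is simply connected, $G_x$ is connected. So there is a $G$-equivariant map $X^\circ\to S/P$. The pullback of the ample generator extends to an ample line bundle $H$ on $X$, and the members of $\cK$ have $H$-degree one.

The connected subgroup of $G$ with Lie algebra $\fg_{00}$ fixes $u$ and acts faithfully on $\fm_u$. By Lemma~\ref{lem:model}, it is the identity component of the group of bigraded automorphisms of $\fm_u$. So it contains $GL(K)$. Let $\tilde T$ be the product of the maximal torus of $S$ and a maximal torus of $GL(K)$.

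Define two weights of $W$. In type $G_2$ put $b=\alpha+\gamma$ and $b'=\alpha+2\gamma$. In type $B_m$ put
$$
b=\tfrac12(\sigma,1,1,-1),\qquad b'=\tfrac12(-\sigma,1,1,1),
$$
where $\sigma\in\{\pm1\}^{m-3}$ has sum zero. In both cases $b$ has bidegree $(1,1)$, and $b'$ is conjugate to $b$ under the Weyl group of $S_0$. The sum $\theta=b+b'$ is a long root with
$$
(\theta,\omega)=2,\qquad (b,\theta)=(b',\theta)=1 .
$$
Choose nonzero vectors $y\in W_b\otimes\kappa$ and $y'\in W_{b'}\otimes\kappa'$. Here $\kappa,\kappa'\in K$ are weight vectors, taken independent if $\dim K\ge2$.

\emph{Step 1: $[y]$ and $[y']$ lie in $\tau(F)$, but $[y+y']$ does not.} By \eqref{eq:cell} and Lemma~\ref{lem:abelian}, $\tau(F)$ contains $\bP(\fr_{11})$. It is $S_0$-stable, so it contains $[y]$ and $[y']$.

As a module for the normal subgroup $SL_2(\gamma)$ of $S_0$, we have $V_\fr=\C^2\otimes K'$ for some space $K'$. The elements of $\fr_{11}$ are lowest weight vectors for $SL_2(\gamma)$, so they are tensors of rank at most one. The $V_\fr$-component of a point \eqref{eq:cell} lies in $S_0\cdot\fr_{11}$. Hence the $V_\fr$-component of every point of $\tau(F)$ has rank at most one.

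If $y+y'$ had rank one, then $y'$ would be proportional to $[e_\gamma,y]$. This requires $\dim K=1$ and $b'=b+\gamma$. The latter holds only in types $G_2$ and $B_3$, contrary to our assumption.

\emph{Step 2: the toric threefold.} The $\tilde T$-weights of $e_\theta$, $y$ and $y'$ are linearly independent. We claim that these three vectors span the sum of all weight spaces of $T_xX$ whose weights lie in the span of these three weights.

If $\dim K\ge2$, compare the weights on $K$. The candidates are then $\theta$ and the weights $b+c\theta$ and $b'+c\theta$ of $W$, and $i>0$ forces $c=0$. If $\dim K=1$, then $m\ge5$. In this case the plane spanned by $b$ and $b'$ contains no roots except $\pm\theta$, and no weights of $W$ except $\pm b$ and $\pm b'$. This proves the claim.

Let $T'\subset\tilde T$ be the identity component of the common kernel of the three weights. Let $X'$ be the component of $X^{T'}$ through $x$. By the claim, $X'$ is a smooth projective toric threefold. Let $\Pi$ be the lattice polytope of $(X',H)$. We place $x$ at the origin and let the standard basis $\epsilon_0,\epsilon_1,\epsilon_2$ correspond to $e_\theta,y,y'$.

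The edge in direction $\epsilon_0$ is the curve $SL_2(\theta)\cdot x$, of $H$-degree $(\omega,\theta)=2$. Each of $y$ and $y'$ generates a two-dimensional $SL_2(\theta)$-module of vector fields, and this module spans a subbundle $\cO(1)$ of $T_X$ along the curve. So the normal bundle of the curve in $X'$ is $\cO(1)^{\oplus2}$. Thus $2\epsilon_0$ is a vertex, with edge directions $-\epsilon_0$, $\epsilon_1-\epsilon_0$ and $\epsilon_2-\epsilon_0$. It follows that
$$
\Pi\subset\{c_0,c_1,c_2\ge0,\ c_0+c_1+c_2\le2\},
$$
and that $\Pi$ contains $\epsilon_0+\epsilon_1$ and $\epsilon_0+\epsilon_2$.

A point of $F$ over $[y]$ is fixed by $\tilde T$, because $\tau$ is finite. The corresponding member of $\cK$ is $\tilde T$-stable and tangent to $y$ at $x$. It is therefore the edge in direction $\epsilon_1$, and this edge has length one. The same holds for $\epsilon_2$.

\emph{Step 3: the contradiction.} Suppose first that $\epsilon_1+\epsilon_2\in\Pi$. Then $\Pi$ is cut out of the above simplex by $c_1\le1$ and $c_2\le1$. The vertex $\epsilon_1+\epsilon_2$ lies on four facets, so $X'$ is singular, which is absurd.

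Hence the facet $c_0=0$ of $\Pi$ is the unit triangle. It gives a plane $(\P^2,\cO(1))\subset(X,H)$, whose tangent space at $x$ is spanned by $y$ and $y'$. The lines of this plane through $x$ form a connected family of free curves containing a member of $\cK$, so all of them belong to $\cK$. Then $[y+y']\in\tau(F)$, contradicting Step~1.
\end{proof}

\section{The extremal manifolds}\label{sec:ex}

\begin{proposition}\label{prop:homog}
Let $X=S/P\ne\P^1$ be associated with a long simple root $\alpha$. Then its family of lines attains equality in Theorem~\ref{MT}.
\end{proposition}

\begin{proof}
Bigrade $\fs$ by \eqref{eq:bideg}. By \cite[Theorem~4.3]{LM}, the universal family of lines is the flag manifold with tangent space $\fs_+$. The fiber $F$ is the Hermitian symmetric space of $S_0$ with tangent space $\fs_{01}$. The bundles $\fm_{ij}$ are the homogeneous bundles associated with the $\fs_{ij}$. By complete reducibility, $\fm_{ij}$ is a direct summand of a sum of copies of $T_\pi^{\otimes i}\otimes T_e^{\otimes j}$.

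Since $F$ is K\"ahler--Einstein, $T_F$ is semistable with respect to $-K_F$. By \cite{MR}, it is semistable on a general complete intersection curve $C$ of large degree, say of slope $t\,L\cdot C$. Then $\fm_{ij}$ has slope exactly $2i-j$ on $\ell$ and normalized slope exactly $tj-i$ on $C$. So \eqref{eq:l} and \eqref{eq:C} are equalities.
\end{proof}

Now let $S$ be of type $G_2$ or $B_3$, let $\alpha=\alpha_2$, and let $W$ be as in Section~\ref{sec:rad}. Let $X(S)\subset\bP(\fs\oplus W)$ be the closure of the orbit of the sum of two highest weight vectors. By \cite{Pas}, it is a non-homogeneous Fano manifold of Picard number one, of dimension $7$ or $9$ respectively. These are the manifolds (2) and (3) of Theorem~\ref{MT}.

\begin{proposition}\label{prop:horo}
The manifold $X(S)$ attains equality in Theorem~\ref{MT} for a family of lines, with $t=2/3$.
\end{proposition}

\begin{proof}
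The closed $S$-orbits are the adjoint variety $Y=S/P$ and a quadric $Z\subset\bP(W)$, which has codimension $2$ or $3$ in $X(S)$. Projection from $\bP(W)$ identifies $X(S)\setminus Z$ with the homogeneous vector bundle of rank two on $Y$ whose fiber is $W/\bigoplus_{i\le0}W_{ij}$. The space $W$ acts on this bundle by translations. The action extends to $X(S)$, since $Z$ has codimension at least two. Bigrade $\fg'=\fs\ltimes W$ by \eqref{eq:bideg}.

Let $\cK$ be the family of lines that contains the lines of $Y$. On a line of $Y$ the above bundle is $\cO(1)\oplus\cO$. So $r=4$ in type $G_2$ and $r=5$ in type $B_3$. In both cases $n=2r-1$ and $p=\dim\fg'_{01}$.

The map ${\rm ad}\,e_\alpha$ is injective on $\fg'_{01}$, so $S\ltimes W$ has an open orbit on $U$. The stabilizer of a point of $Y$ is connected, so $F$ is connected. The image of $F$ spans $\bigoplus_j\fg'_{1j}$, which is a hyperplane in the tangent space. Therefore $a=n+1=2r$ and $a/(2a-r)=2/3$.

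Let $h$ be the sum of the coroots of the neighbors of $\alpha$. Let $C\subset F$ be the orbit of the base point under the corresponding diagonal $SL_2\subset S_0$. The weights of $\fg'_{01}$ are the neighbors of $\alpha$ together with one weight of $W$, namely $\gamma$ in type $G_2$ and $\frac12(1,-1,1)$ in type $B_3$. Each of them takes the value $2$ on $h$, and $\alpha(h)=-3$. Thus $T_F|_C\cong\cO(2)^{\oplus p}$ and $L\cdot C=3$. The translates of $C$ cover the open orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
The inequality is Proposition~\ref{prop:ineq}, and the converse statement is given by Propositions~\ref{prop:homog} and \ref{prop:horo}.

Suppose that equality holds and that $X$ is not as in (1). By Proposition~\ref{prop:levi}, Lemma~\ref{lem:abelian} and Proposition~\ref{prop:two}, we have $\fm_u\cong\fs_+\ltimes W_+$ with $S$ of type $G_2$ or $B_3$. Accordingly $\dim X=7$ or $9$. By Proposition~\ref{prop:group}~(3), there is at most one such $X$ in each of these two dimensions. By Proposition~\ref{prop:horo}, it is $X(S)$.
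\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Lemma~\ref{lem:basic} gives $a\ge n$. Statement (2) is then a rearrangement of the inequality.

Under the hypothesis of (1) we get $a=n$, and equality holds in Theorem~\ref{MT}. By \eqref{eq:symbol}, $\fm_{ij}=0$ for $i\ge2$. So $\alpha$ has coefficient one in the highest root of $S$. This excludes the two cases of Proposition~\ref{prop:two}, and $X=S/P$ is Hermitian symmetric. The converse follows from Proposition~\ref{prop:homog}.
\end{proof}

\end{document}
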